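\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}

\title[The spectrum of Bratteli--Vershik stochastic adding machines]{The spectrum of stochastic adding machines based on Bratteli diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37A30, 47A10; Secondary: 37F10, 60J10.}
\keywords{Markov chains, Bratteli diagrams, spectrum of transition operators, fibered Julia sets, quasidisks.}

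\begin{document}

\begin{abstract}
We determine the spectrum of the stochastic adding machine of an arbitrary simple ordered Bratteli diagram. It is the diagonal slice of the complement of the basin of $(\infty,\ldots,\infty)$ for a sequence of polynomial maps, and it can be larger than the slice of the filled Julia set. For stationary $2\times2$ diagrams we answer two questions of Caprio, Messaoudi and Valle, and we prove their connectedness conjecture in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

The filled Julia set of a polynomial in one variable is both the set of points with bounded orbit and the complement of the basin of infinity. For a sequence of polynomial maps of $\C^l$ these descriptions lead to two sets. One is the fibered filled Julia set $\mathcal K$, formed by the points with bounded orbit. The other is the set $\mathcal K^*\supset\mathcal K$ of points along whose orbit the coordinates do not all tend to infinity.

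Julia sets entered the theory of adding machines with Killeen and Taylor \cite{KT}. They added $1$ to an integer written in base $2$, allowing each step of the algorithm to fail at random, and showed that the transition operator $S$ of the resulting Markov chain has a quadratic filled Julia set as its spectrum on $\ell^\infty$. The spectrum is also known in base $d$ \cite{MSV} and for Cantor systems of numeration, on sequence spaces \cite{MV} and on the continuous functions on the odometer \cite{CMTV}. In all these cases the polynomial maps have one variable.

In several variables only inclusions were available. The Fibonacci base was studied in \cite{MS,AM,Cap}. There the spectrum contains a slice of $\mathcal K\subset\C^2$, and equality was conjectured (see the introduction of \cite{ABMS}). Caprio, Messaoudi and Valle \cite{CMV} attached a stochastic adding machine to every ordered Bratteli diagram. For stationary diagrams with incidence matrix $M=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ they computed the formal eigenvectors. For $\det M\le0$ they obtained $\sigma_{pt}(S)\subset\E\subset\sigma(S)$, where $\E$ is the diagonal slice of $\mathcal K$, and asked whether the three sets coincide. For $\det M>0$ they asked whether one coordinate of an orbit can be bounded when the other is not. They also conjectured that $\E$ is connected when $\det M<0$, $bc>(\det M)^2$ and the success probability $p$ is close to $1$. (We refer throughout to the arXiv version of \cite{CMV}.)

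In this paper we prove that $\sigma(S)$ is the diagonal slice of $\mathcal K^*$ (Theorem \ref{main}). This holds for every simple ordered diagram, whatever its rank and its order, stationary or not, and for all nonzero probabilities. The Fibonacci conjecture follows. For the $2\times2$ diagrams above we deduce that $\sigma(S)=\E$ for all $p$ if and only if
\[
a+b=c+d\qquad\text{or}\qquad-\sqrt{bc}<\det M<\min\{a,d\},
\]
and that $\sigma(S)=\sigma_{pt}(S)$ for all $p$ if and only if $a+b=c+d$ (Theorem \ref{two}). This answers both questions.

We then show that $\sigma(S)$ is a closed quasidisk for $p$ close to $1$ whenever $M$ is a primitive matrix, of any size, whose non-Perron eigenvalues lie in the open unit disk (Theorem \ref{quasi}). This contains the connectedness conjecture. It extends the theorem of El Abdalaoui, Bonnot, Messaoudi and Sester \cite{ABMS} for the maps $(xy+c,x)$, from which we take the idea of using a holomorphic motion. The condition on the eigenvalues is nearly necessary (Theorem \ref{disc}).

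The paper has four further sections. Section \ref{s2} fixes the notation and defines the machine. Section \ref{s3} computes its spectrum. Section \ref{s4} treats $2\times2$ diagrams, and Section \ref{s5} is about the topology of the spectrum.

\section{Bratteli diagrams and stochastic machines}\label{s2}

\subsection{Ordered diagrams and towers}

Let $B=(V,E,\ge)$ be an ordered Bratteli diagram. It has finite sets of vertices $V(n)$, $n\ge0$, and finite sets of edges $E(n)$, $n\geq1$. An edge $e\in E(n)$ has source $s(e)\in V(n-1)$ and range $r(e)\in V(n)$. Every vertex is a source, every vertex outside $V(0)$ is a range, and the edges with a given range are linearly ordered. Two paths with the same end are compared at the last level where they differ. As in \cite{CMV}, we always assume that $B$ is \emph{simple}: each vertex is joined to all the vertices of every sufficiently high level.

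Fix an infinite path $x_0$ made of minimal edges and not cofinal with a path made of maximal edges. Let $X$ be the set of paths cofinal with $x_0$. We identify the ordered set $X$ with $\Z_+$, so that $x_0=0$ and the Vershik map is $x\mapsto x+1$.

Let $X_n$ be the set of tails $t=(e_{n+1},e_{n+2},\ldots)$ of elements of $X$, and put $s(t)=s(e_{n+1})$. The paths $(\gamma,t)$, where $\gamma$ goes from $V(0)$ to $s(t)$, form an interval of $\Z_+$. We call it a \emph{tower} of level $n$ and \emph{type} $s(t)$. Every vertex is the type of some tower, and the towers containing $0$ exhaust $X$. For every vertex $w$,
\begin{equation}\label{many}
\min_{v\in V(n)}\#\{\text{paths from }w\text{ to }v\}\longrightarrow\infty\qquad(n\to\infty).
\end{equation}
Indeed, $w$ is joined to all of $V(m)$ for some $m$. Since $X_m$ is infinite, there are vertices $v'$ that receive arbitrarily many paths from $V(m)$, and each $v'$ is joined to all vertices of high level.

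\subsection{The stochastic machine}

We let the probabilities depend on the edges. Fix $p:E\to(0,1]$ and put $q=1-p$. For $x=(e_1,e_2,\ldots)\in X$, let $\zeta(x)$ be the least $k$ such that $e_k$ is not maximal. Let $x^{(k)}$ be the first point of the tower of level $k$ containing $x$, so that $x^{(0)}=x$.

\begin{Definition}
The \emph{stochastic adding machine} of $(B,x_0,p)$ is the Markov chain on $X$ that moves from $x$ to
\[
\begin{cases}
x^{(k)}&\text{with probability }p(e_1)\cdots p(e_k)\,q(e_{k+1}),\quad 0\le k<\zeta(x),\\
x+1&\text{with probability }p(e_1)\cdots p(e_{\zeta(x)}).
\end{cases}
\]
Its transition operator is $Sf(x)=\sum_{x'}S(x,x')f(x')$, acting on $\ell^\infty(X)$.
\end{Definition}

The machine of \cite{CMV} associated with a sequence $(p_k)$ is the case where $p(e)=p_k$ for $e\in E(k)$, except that $p(e)=1$ if $e$ is the only edge with its range. Hypothesis A of \cite{CMV} says that this exception never occurs. Two properties are immediate from the definition.
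\begin{enumerate}
\item[(T1)] $S(x,x+1)>0$, and $S(x,x')=0$ for $x'>x+1$.
\item[(T2)] If $[i,j]$ is a tower and $i\le x<j$, then $S(x,x')=0$ for $x'\notin[i,j]$.
\end{enumerate}
Hence, on a tower $[i,j]$, a function $f$ is determined by $f(i)$ and by the values of $(S-\lambda)f$ on $[i,j)$.

\section{Spectrum of the stochastic machine}\label{s3}

Define polynomials $y_v$ and $z_e$ in $\lambda$ by $y_v=\lambda$ for $v\in V(0)$ and
\begin{equation}\label{rec}
z_e=\frac{y_{s(e)}-q(e)}{p(e)},\qquad y_v=\prod_{r(e)=v}z_e\quad(v\notin V(0)).
\end{equation}
Thus $(y_v)_{v\in V(n)}$ is the orbit of $(\lambda,\ldots,\lambda)$ under a sequence of polynomial maps. For a finite path starting in $V(0)$, or for an element of $X$, put
\[
\varphi(e_1,e_2,\ldots)=\prod_k\ \prod_{e<e_k}z_e .
\]
This product is finite.

\begin{Theorem}\label{main}
For every simple ordered Bratteli diagram and every $p:E\to(0,1]$,
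\begin{align*}
\sigma(S)&=\Big\{\lambda\in\C:\ \min_{v\in V(n)}|y_v(\lambda)|\le1\text{ for all }n\ge0\Big\}\\
&=\Big\{\lambda\in\C:\ \min_{v\in V(n)}|y_v(\lambda)|\text{ does not tend to }\infty\Big\}.
\end{align*}
Moreover, $\lambda\in\sigma_{pt}(S)$ if and only if $\varphi$ is bounded on $X$.
\end{Theorem}

The last assertion is the eigenvalue theorem of \cite{CMV}, in the present generality. Note that the formula for $\sigma(S)$ involves neither the order nor $x_0$.

\begin{Remark}\label{escape}
If $|y_{s(e)}|\ge1$, then $|z_e|\ge|y_{s(e)}|$. So the open sets
\[
\Omega_n=\{\lambda:\ |y_v(\lambda)|>1\text{ for all }v\in V(n)\}
\]
increase with $n$. By \eqref{many}, $\min_{v\in V(n)}|y_v|\to\infty$ locally uniformly on $\Omega=\bigcup_n\Omega_n$. Therefore both sets in the theorem equal $\C\setminus\Omega$.
\end{Remark}

The proof relies on a lemma that removes the levels of the diagram one at a time. It is a Schur complement computation, a method familiar from the spectral theory of self-similar groups \cite{GN}. Let $S_n$ be the transition operator on $\ell^\infty(X_n)$ of the diagram deprived of its first $n$ levels. Let $Y_n$ be multiplication by $y_{s(t)}$, and put $H_n=S_n-Y_n$. In particular $H_0=S-\lambda$. Let $P_v$ be the product of the numbers $p(e)$ along the maximal path from $V(0)$ to $v$.

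\begin{Lemma}\label{schur}
Let $\lambda\in\C$ and $n\ge0$.
\begin{enumerate}
\item $S-\lambda$ is invertible if and only if $H_n$ is invertible.
\item For $F\in\ell^\infty(X_n)$, put $\widehat F(\gamma,t)=\varphi(\gamma)F(t)$. Then
\[
(S-\lambda)\widehat F(\gamma,t)=\begin{cases}P_{s(t)}\,H_nF(t)&\text{if $\gamma$ is maximal,}\\0&\text{otherwise.}\end{cases}
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
Write the points of $X_n$ as $(e,t)$, with $e\in E(n+1)$ and $t\in X_{n+1}$. Put $Rf(t)=f(e_{\min},t)$, where $e_{\min}$ is the minimal edge with range $s(t)$. Since $q(e)-y_{s(e)}=-p(e)z_e$, the definition of the machine gives
\begin{equation}\label{step}
H_nf(e,t)=p(e)\cdot\begin{cases}f(e^+,t)-z_ef(e,t)&\text{if $e$ has a successor $e^+$,}\\ (S_{n+1}Rf)(t)-z_ef(e,t)&\text{if $e$ is maximal.}\end{cases}
\end{equation}
Let $X_n'$ be the set of $(e,t)$ with $e$ not maximal. The first line of \eqref{step} recovers $f$ from $g=(H_nf)|_{X_n'}$ and $F=Rf$, by a recursion along the edges with range $s(t)$. As $E(n+1)$ is finite, $f\mapsto(g,F)$ is an isomorphism of $\ell^\infty(X_n)$ onto $\ell^\infty(X_n')\oplus\ell^\infty(X_{n+1})$.

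When $g=0$ we have $f(e,t)=F(t)\prod_{e'<e}z_{e'}$. For $e$ maximal this gives $z_ef(e,t)=y_{s(t)}F(t)$, and so $H_nf(e,t)=p(e)H_{n+1}F(t)$. Assertion (2) follows by induction on $n$.

For general $g$, identify $X_n\setminus X_n'$ with $X_{n+1}$. Then $H_n$ takes the form
\[
(g,F)\longmapsto(g,\ Tg+DH_{n+1}F),
\]
where $T$ is bounded and $D$ is an invertible multiplication operator. So $H_n$ is invertible if and only if $H_{n+1}$ is, which proves (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $I=[i,j]$ be a tower with tail $t$ and type $v$, and put $\varphi_I=\widehat{\delta_t}$. This function is supported in $I$, and $\varphi_I(i)=1$. Its norm $U_v=\|\varphi_I\|$ depends only on $v$. By Lemma \ref{schur}(2),
\begin{equation}\label{tower}
(S-\lambda)\varphi_I=0\ \text{ on }[i,j),\qquad\|(S-\lambda)\varphi_I\|\le1+|y_v|.
\end{equation}
If $0\in I$, then $\varphi_I=\varphi$ on $I$. So $(S-\lambda)\varphi=0$ on $X$ by (T2), and by (T1) every solution of this equation is a multiple of $\varphi$. This gives $\sigma_{pt}(S)$.

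If $\lambda\in\Omega_n$, then $\|Y_n^{-1}S_n\|<1$. Hence $H_n$ is invertible, and $\lambda\notin\sigma(S)$ by Lemma \ref{schur}(1).

Now let $\lambda\notin\Omega$, and suppose that $S-\lambda$ has an inverse, of norm $C$. We show that $\varphi$ is bounded.

Fix any vertex $w$. By \eqref{many}, there is a vertex $v$ with $|y_v|\le1$ that is joined to $w$ by at least two paths. A tower $I=[i,j]$ of type $v$ then contains a tower $I'=[i',j']$ of type $w$ with $i'>i$. By \eqref{tower}, $\|\varphi_I\|\le2C$. Put
\[
f=(S-\lambda)^{-1}\delta_{i'-1},\qquad\psi=f-f(i)\varphi_I .
\]
Then $\|\psi\|\le C+2C^2$, $\psi(i)=0$, and $(S-\lambda)\psi=\delta_{i'-1}$ on $[i,j)$. By (T1) and (T2), $\psi$ vanishes on $[i,i'-1]$ and
\[
\psi(i')=1/S(i'-1,i')\ge1 .
\]
Since $(S-\lambda)\psi=0$ on $[i',j')$, we have $\psi=\psi(i')\varphi_{I'}$ on $I'$. Therefore $U_w\le C+2C^2$.

This bound does not depend on $w$. Applied to the vertices of $x_0$, it shows that $\varphi$ is bounded. So $\lambda$ is an eigenvalue, which is a contradiction.
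\end{proof}

Under Hypothesis A, the inclusion in the approximate point spectrum $\sigma_a(S)$ obtained in \cite{CMV} extends to the whole spectrum.

\begin{Proposition}
If $p(e)=p_k$ for all $e\in E(k)$ and all $k$, then $\sigma(S)=\sigma_a(S)$.
\end{Proposition}

\begin{proof}
Suppose that $\|f\|\le C\|(S-\lambda)f\|$ for all $f$. We prove that $\lambda\notin\sigma(S)$. Since $\|F\|\le\|\widehat F\|$, Lemma \ref{schur}(2) gives
\[
\|F\|\le C\,p_1\cdots p_n\|H_nF\|\qquad(F\in\ell^\infty(X_n)).
\]
If $\prod p_k=0$, take $F=\delta_t$. We get $1\le Cp_1\cdots p_n(1+|y_v|)$ for all $v\in V(n)$, so $\lambda\in\Omega$.

Suppose that $\prod p_k>0$. Identify $X_n$ with $\Z_+$ and let $\tau F(k)=F(k+1)$. Fix $n$ so large that $\|S_n-\tau\|\le2(1-\prod_{k>n}p_k)<1/(2C)$. Then $H=\tau-Y_n$ satisfies $\|F\|\le2C\|HF\|$. Let $\Pi_k$ be the product of the first $k$ diagonal entries of $Y_n$. No $\Pi_k$ vanishes, since otherwise $(\Pi_k)$ would be a finitely supported element of $\ker H$. For finitely supported $g$, the function
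\[
F(k)=-\sum_{i\ge k}\frac{\Pi_k}{\Pi_{i+1}}\,g(i)
\]
is finitely supported and solves $HF=g$. Choosing the arguments of the $g(i)$ suitably, we get $\sum_{i\ge k}|\Pi_k/\Pi_{i+1}|\le2C$ for all $k$. The same formula therefore solves $HF=g$ for every bounded $g$. So $H$ is invertible with $\|H^{-1}\|\le2C$, and hence $H_n$ is invertible.
\end{proof}

\begin{Example}[The Fibonacci case]
Take $M=\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$, with the edges ordered by their sources. Let $r_n\in(0,1]$ for $n\ge0$, and put $r_{-1}=r_0$. Give the edges of $E(n+1)$ from $1$ to $1$, from $2$ to $1$ and from $1$ to $2$ the probabilities $r_n$, $r_{n-1}$ and $1$ respectively. The Fibonacci machines of \cite{MS,AM,Cap} are of this form; in \cite{Cap}, $r_n=p_{\lfloor(n+1)/2\rfloor+1}$. Put
\[
t_{-1}=t_0=\frac{\lambda-1+r_0}{r_0},\qquad t_n=\frac{t_{n-1}t_{n-2}-1+r_n}{r_n}\quad(n\ge1).
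\]
Then $y_{(n,1)}=t_{n-1}t_{n-2}$ and $y_{(n,2)}=y_{(n-1,1)}$ for $n\ge1$. We claim that if $r_*=\inf r_n>0$, then
\[
\sigma(S)=\{\lambda:(t_n)\text{ is bounded}\}.
\]
This contains the conjecture recorded in \cite{ABMS}.

The inclusion $\supset$ is clear from Theorem \ref{main}. Let $\lambda\in\sigma(S)$. By the same theorem, no two consecutive $t_n$ have modulus greater than $1$. We now use the escape radius argument of \cite{ABMS}. If $n\ge2$ and $|t_n|>2/r_*$, then $|t_{n+1}|\le1$, and so $|t_nt_{n-1}|\le1$. On the other hand $|t_{n-1}t_{n-2}|\ge r_*|t_n|-1>1$. Thus $|t_{n-2}|>|t_n|$. It follows that $|t_n|\le\max\{2/r_*,|t_0|,|t_1|\}$ for all $n$.
\end{Example}

\section{Stochastic machines of stationary $2\times2$ diagrams}\label{s4}

We adopt the setting of \cite{CMV}. The diagram is stationary with incidence matrix $M=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, where $abc>0$ and $c+d>1$. The edges from vertex $1$ precede those from vertex $2$, and $p(e)=p_k$ on $E(k)$. Put $\Delta=\det M$, $u_0=w_0=(\lambda-1+p_1)/p_1$ and
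\[
u_{n+1}=\frac{u_n^aw_n^b-1+p_{n+2}}{p_{n+2}},\qquad w_{n+1}=\frac{u_n^cw_n^d-1+p_{n+2}}{p_{n+2}}.
\]
These polynomials are called $u_{F_n}$ and $w_{F_n}$ in \cite{CMV}. They are the $z_e$ for $e\in E(n+1)$ with source $1$ and $2$ respectively. By Theorem \ref{main} and Remark \ref{escape}, $\lambda\in\sigma(S)$ if and only if $\min\{|u_n|,|w_n|\}\le1$ for all $n$, or equivalently for all large $n$. Let $\E\subset\sigma(S)$ be the set of $\lambda$ for which both sequences are bounded.

\begin{Theorem}\label{two}
Consider the condition
\begin{equation}\label{cond}
a+b=c+d\qquad\text{or}\qquad-\sqrt{bc}<\Delta<\min\{a,d\}.
\end{equation}
\begin{enumerate}
\item If \eqref{cond} holds and $\inf p_k>0$, then $\sigma(S)=\E$. In particular, $(u_n)$ is bounded if and only if $(w_n)$ is bounded.
\item If \eqref{cond} fails and $p_k=p$ is small enough, then $\sigma(S)\ne\E$. If moreover $\Delta>0$, there is a $\lambda$ for which one of the two sequences is bounded and the other tends to infinity.
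\item If $a+b\ne c+d$ and $p_k=p$ is small enough, then $\sigma_{pt}(S)\ne\sigma(S)$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
If $a+b=c+d$, then $u_n=w_n$. So $|\varphi|\le1$ on $\sigma(S)$, and $\sigma_{pt}(S)=\E=\sigma(S)$. By (3), this is the only case in which the three sets agree for all $p$. Among the examples pictured in \cite{CMV}, condition \eqref{cond} holds for $\left(\begin{smallmatrix}2&1\\3&1\end{smallmatrix}\right)$, and it fails for $\left(\begin{smallmatrix}3&1\\1&2\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&5\\9&2\end{smallmatrix}\right)$. The smallness of $p$ in (2) cannot be dropped in general, by Theorem \ref{quasi}.
\end{Remark}

Write $A_n=u_n^aw_n^b$ and $B_n=u_n^cw_n^d$; these are the two $y_v$ of level $n+1$. We shall use the identities
\begin{equation}\label{id}
\begin{aligned}
A_n^d&=u_n^{\Delta}B_n^b,& B_n^a&=w_n^{\Delta}A_n^c&&\text{if }\Delta\ge0,\\
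B_n^b&=u_n^{|\Delta|}A_n^d,\quad& A_n^c&=w_n^{|\Delta|}B_n^a\quad&&\text{if }\Delta<0.
\end{aligned}
\end{equation}
Note that $\Delta\ge0$ forces $d\ge1$. For the proof of (2) and (3) we need orbits with one large and one small coordinate. Slowly escaping orbits of this kind were studied for other maps of $\C^2$ in \cite{DDS}.

\begin{Lemma}\label{orbits}
Assume that $a+b\ne c+d$ and $\Delta\ne0$. If $p_k=p$ is small enough, there is a $\lambda\in\sigma(S)$ with the following properties for all $n\ge2$.
\begin{enumerate}
\item If $\Delta>0$: $|w_n|\le1$, $|u_n|\ge4$ and $|u_{n+1}|\ge4|u_n|^{\Delta/d}$.
\item If $\Delta<0$ and $n$ is even: $|u_n|\ge4$ and $|u_{n+2}|\ge4|u_n|^{\Delta^2/(bc)}$.
\end{enumerate}
When $\Delta>0$, another $\lambda$ satisfies (1) with $u$ and $w$ exchanged and $a$ in place of $d$.
\end{Lemma}

\begin{proof}
Let $N=\max\{a,b,c,d\}$, $R=4^N$ and $q=1-p$. Take $p\le1/(4R)$ with $(1-2p)^N\ge1/2$. Call \emph{$u$-cell of level $n$} a component of $\{|w_n|<1\}$ on whose closure $|u_n|\ge R$. Define $w$-cells by exchanging $u$ and $w$. Cells are bounded open sets.

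\smallskip\noindent\textbf{Claim 1:} for small $p$ there are cells of level $2$ of both kinds.

Put $F=a+b$, $G=c+d$ and $\lambda=1+p^2t$. As $p\to0$ we have $u_1\to1+Ft$ and $w_1\to1+Gt$, locally uniformly in $t$. Hence $pu_2\to P-1$ and $pw_2\to Q-1$, where
\[
P(t)=(1+Ft)^a(1+Gt)^b,\qquad Q(t)=(1+Ft)^c(1+Gt)^d .
\]
The polynomial $Q-1$ has degree at least $2$ and a simple zero at $0$, so it has a zero $t_0\ne0$. If $P(t_0)=1$, then $\Delta\ne0$ gives $|1+Ft_0|=|1+Gt_0|=1$. This is impossible, because these two circles meet only at $0$.

Take a closed disk around $t_0$ on which $P\ne1$ and on whose boundary $Q\ne1$. For small $p$, we have $|u_2|\ge R$ on the disk and $|w_2|>1$ on its boundary, and $w_2$ has a zero inside by Hurwitz's theorem. So the disk contains a $u$-cell. Exchanging $P$ and $Q$ gives a $w$-cell.

\smallskip\noindent\textbf{Claim 2:} every cell of level $n$ contains a cell of level $n+1$. The new cell is of the same kind if $\Delta>0$, and of the other kind if $\Delta<0$.

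Let $W$ be a $u$-cell and let $\Delta>0$. The polynomial $B_n$ has a zero in $W$, and $|B_n|\ge1$ on $\partial W$. By Rouch\'e's theorem, $w_{n+1}=(B_n-q)/p$ has a zero in $W$. Also $|w_{n+1}|\ge1$ on $\partial W$. So $W$ contains a component $W'$ of $\{|w_{n+1}|<1\}$. On $\overline{W'}$ we have $|B_n|\ge1-2p$, and \eqref{id} gives $|A_n|\ge\frac12|u_n|^{\Delta/d}$. Since $|u_n|^{\Delta/d}\ge4$,
\[
|u_{n+1}|\ge\frac{|A_n|-1}{p}\ge\frac{|u_n|^{\Delta/d}}{4p}\ge R\,|u_n|^{\Delta/d}\qquad\text{on }\overline{W'}.
\]
Thus $W'$ is a $u$-cell. The three other cases are proved in the same way, with the data below. In each row the polynomial has a zero in $W$, because $a,b,c\ge1$.
\[
\begin{array}{c|c|c|c|c}
\Delta&W&\text{polynomial}&W'&\text{estimate on }\overline{W'}\\\hline
>0&w\text{-cell}&A_n&w\text{-cell}&|w_{n+1}|\ge R|w_n|^{\Delta/a}\\
<0&u\text{-cell}&A_n&w\text{-cell}&|w_{n+1}|\ge R|u_n|^{|\Delta|/b}\\
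<0&w\text{-cell}&B_n&u\text{-cell}&|u_{n+1}|\ge R|w_n|^{|\Delta|/c}
\end{array}
\]

The two claims give a decreasing sequence of cells, starting with a cell of level $2$ of either kind. Let $\lambda$ be a point common to their closures. It has $\min\{|u_n|,|w_n|\}\le1$ for $n\ge2$, so it lies in $\sigma(S)$, and it satisfies the stated estimates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
(1) The case $a+b=c+d$ was noted above. Let $\lambda\in\sigma(S)$ and $C=\log(2/\inf p_k)$. We have $\log^+|u_{n+1}|\le\log^+|A_n|+C$, and likewise for $w_{n+1}$ and $B_n$. By Theorem \ref{main}, at most one of $|A_n|$ and $|B_n|$ exceeds $1$. So \eqref{id} gives, for $\Delta\ge0$,
\[
\log^+|u_{n+1}|\le\tfrac{\Delta}{d}\log^+|u_n|+C,\qquad\log^+|w_{n+1}|\le\tfrac{\Delta}{a}\log^+|w_n|+C,
\]
and, for $\Delta<0$,
\[
\log^+|u_{n+1}|\le\tfrac{|\Delta|}{c}\log^+|w_n|+C,\qquad\log^+|w_{n+1}|\le\tfrac{|\Delta|}{b}\log^+|u_n|+C.
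\]
Both sequences are therefore bounded if $-\sqrt{bc}<\Delta<\min\{a,d\}$. Finally, if one of the two sequences is bounded at some $\lambda$, then $\lambda\in\sigma(S)=\E$.

(2) If \eqref{cond} fails, then $a+b\ne c+d$ and $\Delta\neq0$. Either $\Delta>0$ and $\Delta\ge\min\{a,d\}$, or $\Delta<0$ and $\Delta^2\ge bc$. Apply Lemma \ref{orbits}.

(3) Let $\Lambda$ be a finite set of positive integers, no two of them consecutive. There is an $x\in X$ that uses the second edge into vertex $1$ in $E(n+1)$ for each $n\in\Lambda$, and minimal edges elsewhere. It satisfies $\varphi(x)=\prod_{n\in\Lambda}u_n$. So it suffices to find $\lambda\in\sigma(S)$ with $\limsup|u_n|>1$. For $\Delta\ne0$, Lemma \ref{orbits} provides one.

Let $\Delta=0$. Write $(a,b)=\alpha(k,m)$ and $(c,d)=\beta(k,m)$ with positive integers, where $\alpha\ne\beta$ are coprime. Put $\chi(z)=(z-1+p)/p$ and $t_n=u_{n-1}^kw_{n-1}^m$. Then
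\[
u_n=\chi(t_n^\alpha),\qquad w_n=\chi(t_n^\beta),\qquad t_{n+1}=f(t_n),\quad\text{where }f(t)=\chi(t^\alpha)^k\chi(t^\beta)^m,
\]
and $t_1$ takes every complex value as $\lambda$ varies. We claim that for small $p$ there is a $t$ with $f(t)=1$ and $|\chi(t^\alpha)|>1$.

If $\alpha<\beta$, let $\omega$ be a primitive $\beta$-th root of unity, so that $\omega^\alpha\ne1$. As $p\to0$, $p^{k+m}(f-1)\to(t^\alpha-1)^k(t^\beta-1)^m$. Hence $f=1$ has solutions tending to $\omega$, and $\chi(t^\alpha)\to\infty$ along them.

If $\alpha>\beta$, put $t=1+p\tau$. Then $\chi(t^\alpha)\to1+\alpha\tau$ and $f\to(1+\alpha\tau)^k(1+\beta\tau)^m$. The last polynomial equals $1$ at some $\tau_0\ne0$. The point $1+\beta\tau_0$ lies strictly between $1$ and $1+\alpha\tau_0$. So $|1+\alpha\tau_0|\le1$ would give $|1+\beta\tau_0|<1$, which is absurd. The claim follows from Hurwitz's theorem.

As $f(1)=1$, this $t$ belongs to the filled Julia set of $f$. By the maximum principle, $|\chi(t^\alpha)|>1$ at some point of the Julia set. The Julia set is perfect and contains a dense orbit. Taking $t_1$ with such an orbit gives $\lambda\in\E$ with $\limsup|u_n|>1$.
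\end{proof}

\section{Topological properties of the spectrum}\label{s5}

In this section all incidence matrices are equal to a primitive $l\times l$ matrix $M$, where $M_{ij}$ counts the edges from $j$ to $i$. The order is arbitrary. Let $\theta>1$ be the Perron eigenvalue and $\one=(1,\ldots,1)^T$. Let $\mu=(\mu_i)$ be the positive left eigenvector, viewed as a linear form and normalized by $\mu(\one)=1$. We write $y_n=(y_{n,1},\ldots,y_{n,l})$ for the polynomials of level $n$. The degree of $y_{n,i}$ is $N_{n,i}=(M^n\one)_i$.

\subsection{Connected spectra}

A \emph{closed quasidisk} is the image of $\overline\D$ under a quasiconformal homeomorphism of $\C$.

\begin{Theorem}\label{quasi}
Suppose that all eigenvalues of $M$ other than $\theta$ have modulus less than $1$. There is a $\delta<1$, depending only on $M$, with the following property. If $p(e)\ge\delta$ for all $e$, then $\sigma(S)$ is a closed quasidisk, and the polynomials $y_{n,i}$ are uniformly bounded on it.
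\end{Theorem}

For the proof we let the numbers $q(e)$ in \eqref{rec} be complex, still with $p=1-q$.

\begin{Lemma}\label{dich}
Under the hypothesis of Theorem \ref{quasi}, there are $\varepsilon>0$ and $K>1$ such that, if $|q(e)|\le\varepsilon$ for all $e$, every $\lambda\in\C$ satisfies one of the following:
\begin{enumerate}
\item[(a)] $|y_{n,i}(\lambda)|\le K$ for all $n$ and $i$;
\item[(b)] $y_{n,i}(\lambda)\to\infty$ for all $i$, and $y_{n,i}'(\lambda)\ne0$ for all $n$ and $i$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $\rho_n=\theta^{-n}M^n\one$. Then $\mu(\rho_n)=1$, and the entries of $\rho_n$ lie in $[\kappa,1/\kappa]$ for some $\kappa\in(0,1]$. Choose a norm on $\C^l$ for which $M$ is a strict contraction on $\ker\mu$, and put $K=e^{2/\kappa}$. The implied constants below depend only on $M$, and $\varepsilon$ is small in terms of them.

Let $L_n=(\log|y_{n,i}|)_i$ and $W_n=(y_{n,i}'/y_{n,i})_i$. If $|y_{n,i}|\ge1/K$ for all $i$, then \eqref{rec} gives
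\begin{equation}\label{lin}
L_{n+1}=ML_n+O(\varepsilon),\qquad W_{n+1}=(M+O(\varepsilon))W_n .
\end{equation}
Write $L_n=\alpha_n\rho_n+\xi_n$ with $\xi_n\in\ker\mu$. Thus $\alpha_0=\log|\lambda|$ and $\xi_0=0$ (for $\lambda=0$, put $\alpha_0=-\infty$). The first relation in \eqref{lin} becomes
\[
\alpha_{n+1}=\theta\alpha_n+O(\varepsilon),\qquad\xi_{n+1}=M\xi_n+O(\varepsilon).
\]
By induction, as long as $\alpha_0,\ldots,\alpha_n\ge-1$, relation \eqref{lin} holds at step $n$ and $\xi_{n+1}=O(\varepsilon)$. Indeed, the entries of $\xi_n$ then have modulus at most $\kappa/2$, so those of $L_n$ are at least $-2/\kappa$. There are three cases.

\smallskip\noindent\textbf{Case 1:} $|\alpha_n|\le1$ for all $n$. Then (a) holds.

\smallskip\noindent\textbf{Case 2:} the first $\alpha_n$ outside $[-1,1]$ is less than $-1$. The earlier $|y_{k,i}|$ are at most $K$, and $y_n$ lies in the polydisk of radius $\varrho=e^{-\kappa/2}$. On the unit polydisk, each step of the recursion is within $O(\varepsilon)$ of the monomial map with exponent matrix $M$. Choose $m$ such that all row sums of $M^m$ are at least $2$. Then $m$ steps starting in the polydisk of radius $\varrho$ stay in the unit polydisk, and they end in the polydisk of radius $\varrho^2+O(\varepsilon)\le\varrho$. So (a) holds.

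\smallskip\noindent\textbf{Case 3:} the first $\alpha_n$ outside $[-1,1]$ is greater than $1$. From then on $\alpha_{k+1}\ge\frac{1+\theta}2\alpha_k$. So all coordinates tend to infinity, and \eqref{lin} holds at every step. We show by induction that $W_k=\psi_k(\rho_k+\eta_k)$ with $\psi_k\ne0$, $\eta_k\in\ker\mu$ and $\eta_k=O(\varepsilon)$. This is true for $W_0=\lambda^{-1}\one$, and \eqref{lin} gives
\[
\psi_{k+1}=(\theta+O(\varepsilon))\psi_k,\qquad\eta_{k+1}=\frac{M\eta_k+O(\varepsilon)}{\theta+O(\varepsilon)} .
\]
Hence no entry of $W_k$ vanishes, and (b) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quasi}]
Take $\delta=1-\varepsilon/2$. By Theorem \ref{main}, $\sigma(S)$ is the set of points of type (a). This gives the uniform bound.

For complex $\tau$ with $|\tau|<2$, let $P_{n,\tau}$ be the polynomial $y_{n,1}$ built from the numbers $\tau q(e)$. Let $N_n$ be its degree and $c_n(\tau)$ its leading coefficient. By Lemma \ref{dich}, its critical values have modulus at most $K$. So it is a covering from the connected set $D_{n,\tau}=\{|P_{n,\tau}|>K\}$ onto $\{|z|>K\}$. Hence there is a conformal map $\Psi_{n,\tau}$ from $\{|z|>1\}$ onto $D_{n,\tau}$ with
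\[
P_{n,\tau}(\Psi_{n,\tau}(z))=Kz^{N_n},\qquad\Psi_{n,\tau}(z)\sim\big(K/c_n(\tau)\big)^{1/N_n}z\quad(z\to\infty).
\]
Here $\log c_n(\tau)$ is taken to be the sum of $O(N_n)$ terms $-\log(1-\tau q(e))$ given by \eqref{rec}. The coefficient of $z$ is then holomorphic in $\tau$ and uniformly bounded away from $0$ and $\infty$. The other Laurent coefficients are determined by the first equation and are also holomorphic in $\tau$.

Since $P_{n,\tau}(1)=1$, the maps $\Psi_{n,\tau}$ omit the value $1$. By the standard bounds for univalent functions \cite{Po}, they are locally uniformly bounded. A subsequence converges, locally uniformly in $(\tau,z)$, to a map $\Psi_\tau(z)$ that is holomorphic in $\tau$ and univalent in $z$. Moreover $\Psi_0$ is the identity. This is a holomorphic motion of $\{|z|>1\}$ over a disk. By S\l odkowski's theorem \cite{Sl}, such a motion extends to a holomorphic motion of $\C$ by quasiconformal homeomorphisms.

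It remains to identify the image of $\Psi_1$. We have $D_{n,1}\subset\Omega=\C\setminus\sigma(S)$. By Remark \ref{escape}, each compact subset of $\Omega$, and also the set $\{|\lambda|\ge2\}$, lies in $D_{n,1}$ for all large $n$. So $\Omega$ is connected and is the kernel of the sequence $(D_{n,1})$. By Carath\'eodory's kernel theorem \cite{Po}, $\Omega$ is the image of $\Psi_1$. Thus $\sigma(S)$ is the image of $\overline\D$ under the extension of $\Psi_1$.
\end{proof}

\subsection{Disconnected spectra}

From now on $p(e)=p\in(0,1)$ for all $e$, and $q=1-p$.

\begin{Theorem}\label{disc}
Suppose that all entries of $M$ are positive. Suppose also that $M$ has a left eigenvector $\mu'$ with $\mu'(\one)\ne0$, whose eigenvalue $\theta'\ne\theta$ satisfies $|\theta'|>1$ or $\theta'=1$. Then $\sigma(S)$ is disconnected for every $p\in(0,1)$.
\end{Theorem}

We first compute the Green function, for any primitive $M$. The Fibonacci case of this computation is in \cite{ABMS}.

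\begin{Proposition}\label{green}
The set $\Omega=\C\setminus\sigma(S)$ is connected. Its Green function with pole at infinity is $G=\lim\theta^{-n}\sum_i\mu_i\log^+|y_{n,i}|$. The logarithmic capacity of $\sigma(S)$ is $p^{\theta/(\theta-1)}$.
\end{Proposition}

\begin{proof}
Put $L_n^+=(\log^+|y_{n,i}|)_i$ and $\Lambda_n=\mu(L_n^+)$. We have $L^+_{n+1}\le ML_n^++C\one$ for a constant $C$. So $\theta^{-n}(\Lambda_n+C/(\theta-1))$ decreases to an upper semicontinuous function $G\ge0$.

Choose $m$ such that $M^m$ has positive entries, and let $\lambda\in\sigma(S)$. By Theorem \ref{main}, some entry of $L^+_{n+m}$ is zero. Every entry of $M^mL_n^+$ is at least $\Lambda_n$. Therefore
\[
\Lambda_{n+m}\le(\theta^m-\min_i\mu_i)\Lambda_n+C'.
\]
Dividing by $\theta^{n+m}$ and letting $n\to\infty$, we get $G(\lambda)=0$. In particular $G$ is continuous at $\lambda$.

On $\Omega_n$, the recursion gives
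\[
G=\theta^{-n}\Lambda_n+\sum_{k\ge n}\theta^{-k}\sum_i\mu_i\log\Big|\frac{1-q/y_{k,i}}{p}\Big|,
\]
and each logarithm lies in $[0,\log(2/p)]$. So $G$ is positive and harmonic on $\Omega$. By the maximum principle, $\Omega$ has no bounded component. Taking $n=0$, we find $G(\lambda)=\log|\lambda|+\frac{\theta}{\theta-1}\log\frac1p+o(1)$ at infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{disc}]
Suppose that $\sigma(S)$ is connected, and put $\gamma=p^{\theta/(\theta-1)}$. By Proposition \ref{green}, there is a conformal map $\Psi:\D\to\Omega\cup\{\infty\}$ with $\Psi(z)\sim\gamma/z$ at $0$. Since $G\circ\Psi=-\log|z|$, the function $G$ has no critical point in $\Omega$.

All row sums of $M$ are at least $2$, so $y_{n,i}'(q)=0$ for all $n\ge1$. If $q$ belonged to $\Omega$, it would be a critical point of $G$. Hence $q\in\sigma(S)$. As $y_1(q)=0$, the orbit of $0\in\C^l$ under the recursion never has all its coordinates outside $\overline\D$.

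Let $n\ge1$. If $y_{n,i}(\lambda)=q$, then $y_{n+1}(\lambda)=0$, because $M$ is positive. If $y_{n,i}(\lambda)=0$, then $y_{n-1,j}(\lambda)=q$ for some $j$, and so $y_n(\lambda)=0$. In both cases $\lambda\in\sigma(S)$. Thus $y_{n,i}$ omits $0$ and $q$ on $\Omega$. If $c_{n,i}>0$ is its leading coefficient, the function
\[
f(z)=\frac{q}{y_{n,i}(\Psi(z))}=\frac{q}{c_{n,i}\gamma^{N_{n,i}}}\,z^{N_{n,i}}+\cdots
\]
is holomorphic in $\D$, omits $1$, and vanishes only at $0$.

By a classical argument, the first nonzero coefficient of such a function has modulus at most $16$. Indeed, the modular function $J(z)=16z+\cdots$ is a covering from $\D\setminus\{0\}$ onto $\C\setminus\{0,1\}$ (see \cite[Chapter VI]{Ne}). The function $f$ lifts as $f=J\circ\omega$, with $\omega:\D\to\D$ and $\omega(0)=0$, and the coefficients of $\omega$ have modulus at most $1$. Consequently the entries of the vectors
\[
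Z_n=(\log c_{n,i}+N_{n,i}\log\gamma)_i,\qquad n\ge1,
\]
are at least $\log(q/16)$.

Put $\beta=\log(1/p)$. By \eqref{rec}, $Z_0=(\log\gamma)\one$ and $Z_{n+1}=M(Z_n+\beta\one)$. The number $\log\gamma$ is the fixed point of $x\mapsto\theta(x+\beta)$, so $\mu(Z_n)$ is constant. With the lower bound, this shows that $(Z_n)$ is bounded.

On the other hand, $\mu'(Z_n)/\mu'(\one)$ is the orbit of $\log\gamma$ under $x\mapsto\theta'(x+\beta)$. This map does not fix $\log\gamma$, since $\theta'\ne\theta$ and $\log\gamma+\beta\ne0$. As $|\theta'|>1$ or $\theta'=1$, the orbit is unbounded. This is a contradiction.
\end{proof}

\begin{Corollary}
In the setting of Section \ref{s4}, let $p_k=p$ and let $\theta'$ be the second eigenvalue of $M$.
\begin{enumerate}
\item If $|\theta'|<1$ or $a+b=c+d$, then $\E=\sigma(S)$ is a closed quasidisk for all $p$ close to $1$. This holds in particular if $\det M<0$ and $bc>(\det M)^2$, as conjectured in \cite{CMV}.
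\item In the remaining cases, if $d>0$ and $\theta'\ne-1$, then $\sigma(S)$ is disconnected for every $p\in(0,1)$.
\end{enumerate}
\end{Corollary}

\begin{proof}
For (1), apply Theorem \ref{quasi} to $M$, or to the $1\times1$ matrix $(a+b)$, which gives the same polynomials when $a+b=c+d$. If $bc>(\det M)^2$, then $\theta\ge\sqrt{bc}>|\det M|$, and so $|\theta'|<1$. For (2), note that $\mu'(\one)=0$ only if $\one$ is a Perron eigenvector, that is, only if $a+b=c+d$. So Theorem \ref{disc} applies.
\end{proof}

The corollary leaves the following cases undecided.

\begin{question}
Let $a+b\ne c+d$, and suppose that $\theta'=-1$, or that $d=0$ and $\theta'<-1$. Is $\sigma(S)$ disconnected for every $p\in(0,1)$?
\end{question}

\end{document}
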